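\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\hl}{\hat{\lambda}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Functional determinants for Sturm-Liouville problems from the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ratio of the functional determinants of two Sturm-Liouville operators with
the same leading coefficient equals a ratio of finite determinants. We give a
short proof of this in the generality considered by Kirsten and McKane:
systems of any size, continuous coefficients, arbitrary self-adjoint boundary
conditions, negative eigenvalues and an extracted zero mode. The behaviour at
large spectral parameter is obtained by applying the Schwarz lemma in the
coupling constant. No asymptotic expansions, Green functions, traces or
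contour integrals are needed, and one argument serves for all boundary
conditions.
\end{abstract}

\section{Introduction}
\label{intro}

The subject of this paper is the formula which expresses a ratio of
one-dimensional functional determinants through the solutions of an initial
value problem. Kirsten and McKane~\cite{kir04}, building on
Ref.~\cite{kir03}, gave it for self-adjoint Sturm-Liouville systems with
general boundary conditions, together with a companion formula for the case
where a zero mode has been removed. Our purpose is to prove both by more
elementary means.

The formula goes back to Gel'fand and Yaglom~\cite{gel60}, and was proved for
infinite products of eigenvalue ratios in Refs.~\cite{lev77,dre78}. General
boundary conditions were treated by Forman~\cite{for87} and in
Refs.~\cite{bur95,les98}, and zero modes in Refs.~\cite{mck95,kle98,fal17}.
There are discrete~\cite{for92} and diagrammatic~\cite{fad26} derivations, but
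most proofs are of two kinds. In the first, the derivative of the determinant
with respect to a parameter is written as a trace, which is then evaluated by
constructing the Green function~\cite{for87,kle98,ges19}. The second starts
from entire functions $F_1$ and $F_2$ whose zeros are the eigenvalues of the
two operators. It includes Coleman's comparison of zeros and poles for
Dirichlet conditions~\cite{col85} and the contour
method~\cite{kir04,kir03,car26}.

Arguments of the second kind are brief once it is known that $F_1/F_2$ tends
to one at large spectral parameter, but for general boundary conditions this
is the difficult point. The leading terms of the solutions may cancel in
$F_j$, in a way which depends on the boundary conditions. In
Ref.~\cite{kir04} the form of an asymptotic expansion is inferred from WKB
theory, and its coefficients are matched to those of the heat kernel. In
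Ref.~\cite{fuc21} the expansion is derived, for one component, by a Liouville
transformation. Both methods need more regularity than continuity of the
coefficients.

We will see that the limit can be found without knowing the asymptotic form of
either function. Join the two operators by a complex coupling constant $t$. At
the spectral parameter $\lambda=in^2$, the corresponding ratio is at most
exponentially large in $n$, and has no zeros, in a disc of the $t$-plane whose
radius is of order $n^2$. Its $n$th root is therefore bounded in this disc,
and by the Schwarz lemma equals $1+O(n^{-2})$ at $t=1$. So the ratio itself is
$1+O(n^{-1})$.

The estimate is a version of the classical Borel-Carath\'eodory inequality. We
know of no earlier use of it for this purpose, and that use is the
contribution of the present paper. The surrounding strategy is Coleman's.
Hadamard factorisation of the $F_j$ is standard (see, for example,
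Ref.~\cite{fuc26}), as is the fact that the orders of their zeros are the
multiplicities of the eigenvalues. Complex analysis in the coupling constant
was used by Hu and Wang~\cite{hu15} to evaluate Fredholm determinants with
separated boundary conditions. The use of Green's identity for the zero mode,
and the normalisation of that mode, are taken from Ref.~\cite{kir04}.

Section~\ref{basic} contains the proof of the basic formula, for any number of
components. In Section~\ref{zero} we deduce the formula with a zero mode
extracted, and evaluate the constant appearing in it for one component.
Section~\ref{systems} does the same for systems, and Section~\ref{conclusion}
is a summary. Appendix~\ref{appA} recalls some standard consequences of
self-adjointness, and Appendix~\ref{appB} states the three textbook theorems
which are used.

\section{The basic formula}
\label{basic}

Consider the two operators
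\begin{equation}
L_j=-\frac{d}{dx}\left(P(x)\frac{d}{dx}\right)+R_j(x),\qquad j=1,2,
\label{op}
\end{equation}
acting on functions $u:[0,1]\to\mathbb{C}^r$, with scalar product
$\langle y|u\rangle=\int_0^1 y^\dagger u\,dx$. Here $P$ is continuous and
positive, and the $R_j$ are continuous Hermitian $r\times r$ matrices. Put
$v=Pu'$ and $\bu=\binom{u}{v}$. The common domain consists of those $u$ for
which $\bu$ is absolutely continuous, $v'$ is square integrable and
\begin{equation}
M\bu(0)+N\bu(1)=0 .
\label{bc}
\end{equation}
As in Ref.~\cite{kir04}, $M$ and $N$ are any $2r\times2r$ matrices for which
the operators are self-adjoint.

The spectrum of $L_j$ consists of eigenvalues
$\lambda_{j,1}\le\lambda_{j,2}\le\cdots\to\infty$, listed with multiplicity
(Appendix~\ref{appA}). Some may be negative, and we let $m_j\ge0$ be the number
which are zero. Set $V=R_1-R_2$ and $a=1+\max_x\|V(x)\|$. The min-max principle
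gives
\begin{equation}
|\lambda_{1,k}-\lambda_{2,k}|\le a\qquad\text{for all }k .
\label{minmax}
\end{equation}
The quantity to be calculated is
\begin{equation}
\frac{\det' L_1}{\det' L_2}=\exp\left[-(\zeta_1-\zeta_2)'(0)\right],\qquad
\zeta_j(s)=\sum_{\lambda_{j,k}\ne0}\lambda_{j,k}^{-s},
\label{def}
\end{equation}
where the prime on a determinant is dropped if there is no zero mode. Any
choice of logarithm may be made for the negative eigenvalues. Again as in
Ref.~\cite{kir04}, it is the difference $\zeta_1-\zeta_2$ which is continued to
$s=0$; we will show that this is possible. When each $\zeta_j$ can be continued
separately, (\ref{def}) is the quotient of the individual determinants.

We interpolate between the operators by $L_2+tV$, with $t$ complex. The
equation $-(Pu')'+(R_2+tV)u=\lambda u$ has a fundamental matrix
$E(x;\lambda,t)$, defined by
\begin{equation}
\frac{dE}{dx}=\begin{pmatrix}0&P^{-1}I_r\\ R_2+tV-\lambda I_r&0\end{pmatrix}E,
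\qquad E(0;\lambda,t)=I_{2r}.
\label{ode}
\end{equation}
By Picard iteration it is entire in $\lambda$ and $t$. Define
\[
A(\lambda,t)=M+NE(1;\lambda,t),\qquad F(\lambda,t)=\det A(\lambda,t).
\]
For the solution with $\bu(0)=\alpha$, the left-hand side of (\ref{bc}) is
$A(\lambda,t)\alpha$. Thus the kernel of $A(\lambda,t)$ consists of the initial
data of the functions in the kernel of $L_2+tV-\lambda$. We write
$E_1,A_1,F_1$ for the values at $t=1$ and $E_2,A_2,F_2$ for those at $t=0$, and
put $Y_j(x)=E_j(x;0)$. The proof now has four steps.

\medskip
\noindent(i) \emph{Growth.}
Let $n$ be a positive integer and let $|\lambda|,|t|\le n^2$. In the variables
$(u,v/n)$ the two non-zero blocks in (\ref{ode}) become $nP^{-1}I_r$ and
$(R_2+tV-\lambda I_r)/n$. Both have norm at most $Cn$, with $C$ independent of
$n$, $\lambda$ and $t$. Gronwall's inequality gives
$\|E(1;\lambda,t)\|\le ne^{Cn}$, so there is a constant $K$ such that
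\begin{equation}
|F(\lambda,t)|\le K^n\qquad\text{whenever }|\lambda|,|t|\le n^2 .
\label{growth}
\end{equation}

\medskip
\noindent(ii) \emph{Zeros.}
Fix $j$, and let $u_{\lambda,\alpha}$ be the solution of
$-(Pu')'+R_ju=\lambda u$ with $\bu(0)=\alpha$. Let $y$ be an eigenfunction of
$L_j$ with eigenvalue $\mu$. The expression
$[(Py')^\dagger u-y^\dagger v]_0^1$ is linear in the boundary data
$\bu(0),\bu(1)$, and by self-adjointness it vanishes whenever they satisfy
(\ref{bc}). It is therefore a linear combination of the boundary conditions.
That is, there is a row vector $\ell_y$ such that, for all boundary data,
\begin{equation}
\left[(Py')^\dagger u-y^\dagger v\right]_0^1
=\ell_y\left(M\bu(0)+N\bu(1)\right).
\label{ell}
\end{equation}
Taking $u=u_{\lambda,\alpha}$ and integrating by parts, we obtain
\begin{equation}
(\lambda-\mu)\langle y|u_{\lambda,\alpha}\rangle=\ell_yA_j(\lambda)\alpha .
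\label{green}
\end{equation}
The value and the derivative of this identity at $\lambda=\mu$ give
\begin{equation}
\ell_yA_j(\mu)=0,\qquad \ell_yA_j'(\mu)\alpha=\langle y|u_{\mu,\alpha}\rangle .
\label{green2}
\end{equation}

Let $Q$ be the orthogonal projection onto the kernel of $A_j(\mu)$. Its rank
$m$ is the multiplicity of $\mu$. As $\lambda\to\mu$,
\begin{equation}
A_j(\lambda)\left(I_{2r}-Q+\frac{Q}{\mu-\lambda}\right)\longrightarrow
T\equiv A_j(\mu)-A_j'(\mu)Q ,
\label{T}
\end{equation}
and so $F_j(\lambda)/(\mu-\lambda)^m\to\det T$. Suppose that $T\alpha=0$. If
$Q\alpha\ne0$, then $y=u_{\mu,Q\alpha}$ is an eigenfunction, and
(\ref{green2}) gives the contradiction
$0=\ell_yT\alpha=-\langle y|y\rangle$. Hence $Q\alpha=0$. But then
$A_j(\mu)\alpha=0$, which means that $\alpha=Q\alpha=0$. So $\det T\ne0$, and
$F_j$ has a zero of order exactly $m$ at $\mu$.

By (\ref{growth}), $F_j$ has order at most $1/2$. Write
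$\hl_{j,k}=\lambda_{j,k}$ if this is non-zero, and $\hl_{j,k}=1$ otherwise.
Hadamard's theorem now shows that
\begin{equation}
\sum_k|\hl_{j,k}|^{-\sigma}<\infty\qquad\text{for }\sigma>1/2,
\label{sum}
\end{equation}
and that
\begin{equation}
F_j(\lambda)=\kappa_j\prod_k\frac{\lambda_{j,k}-\lambda}{\hl_{j,k}},\qquad
\kappa_j=\lim_{\lambda\to0}\frac{F_j(\lambda)}{(-\lambda)^{m_j}}\ne0 .
\label{hadamard}
\end{equation}

\medskip
\noindent(iii) \emph{The limit of $F_1/F_2$.}
Take $\lambda=in^2$, where $n$ is a positive integer with $n^2>a$. The
eigenvalues are real, so every factor of the product in (\ref{hadamard}) has
modulus at least one. Therefore $|F_2(in^2)|\ge|\kappa_2|$. Since $L_2$ is
self-adjoint, we also have on its domain
\[
\|(L_2+tV-in^2)u\|\ge(n^2-a|t|)\,\|u\| ,
\]
so $F(in^2,t)$ has no zeros in the disc $|t|<n^2/a$. In this disc there is
consequently a holomorphic function $g_n$ with
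\[
g_n(t)^n=\frac{F(in^2,t)}{F_2(in^2)},\qquad g_n(0)=1 .
\]
By (\ref{growth}), $|g_n|\le K|\kappa_2|^{-1/n}\le K'$, with $K'$ independent
of $n$. The Schwarz lemma, applied to $g_n-1$, gives
$|g_n(1)-1|\le(K'+1)a/n^2$. Hence
\begin{equation}
\frac{F_1(in^2)}{F_2(in^2)}=g_n(1)^n=\left(1+O(n^{-2})\right)^n
\longrightarrow1\qquad\text{as }n\to\infty .
\label{limit}
\end{equation}

\medskip
\noindent(iv) \emph{The determinant.}
By (\ref{minmax}) and (\ref{sum}), the product
$\Pi=\prod_k\hl_{1,k}/\hl_{2,k}$ converges absolutely. From (\ref{hadamard}),
\[
\Pi\,\frac{F_1(in^2)}{F_2(in^2)}=\frac{\kappa_1}{\kappa_2}
\prod_k\left(1+\frac{\lambda_{1,k}-\lambda_{2,k}}{\lambda_{2,k}-in^2}\right).
\]
The last product tends to one as $n\to\infty$, because
$\sum_k a/|\lambda_{2,k}-in^2|\to0$ by (\ref{sum}) and dominated convergence.
Together with (\ref{limit}) this gives $\Pi=\kappa_1/\kappa_2$.

It remains to identify $\Pi$ with (\ref{def}). For $\Re s>1/2$,
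\[
\zeta_1(s)-\zeta_2(s)=m_2-m_1+\sum_k\left(\hl_{1,k}^{-s}-\hl_{2,k}^{-s}\right).
\]
For large $k$ the summand is
$-s\int_{\lambda_{2,k}}^{\lambda_{1,k}}z^{-s-1}dz$, which by (\ref{minmax}) is
$O(\lambda_{2,k}^{-\Re s-1})$, uniformly for bounded $s$. By (\ref{sum}) the
series converges locally uniformly for $\Re s>-1/2$, and so provides the
analytic continuation. Differentiating term by term, we find
$-(\zeta_1-\zeta_2)'(0)=\sum_k(\ln\hl_{1,k}-\ln\hl_{2,k})$. The exponential of
this is $\Pi$, whichever logarithms were chosen. Thus
\begin{equation}
\frac{\det' L_1}{\det' L_2}=\frac{\kappa_1}{\kappa_2}.
\label{general}
\end{equation}

\medskip
If $m_j=0$ then $\kappa_j=F_j(0)$, and we have proved the first of the two
main results of Ref.~\cite{kir04}: \emph{if neither operator has a zero mode,
then}
\begin{equation}
\frac{\det L_1}{\det L_2}=\frac{\det[M+NY_1(1)]}{\det[M+NY_2(1)]}.
\label{result1}
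\end{equation}

\section{Determinants with a zero mode removed}
\label{zero}

Zero modes are already included in (\ref{general}), so all that is left is to
put $\kappa_1$ into the form given in Ref.~\cite{kir04}. Let $e$ be the last
standard basis vector of $\mathbb{C}^{2r}$, and use the adjugate matrix to
define
\begin{equation}
\alpha_j(\lambda)=\left(\operatorname{adj}A_j(\lambda)\right)e,
\qquad\text{so that}\qquad A_j(\lambda)\alpha_j(\lambda)=F_j(\lambda)\,e .
\label{adj}
\end{equation}
Let $y_j$ be the solution of $-(Py')'+R_jy=0$ with initial data $\alpha_j(0)$.
Explicitly,
\begin{equation}
y_j(x)=\sum_{\sigma=1}^{2r}\operatorname{adj}\left(M+NY_j(1)\right)_{\sigma,2r}\,
y_j^{(\sigma)}(x),
\label{y}
\end{equation}
where $y_j^{(\sigma)}$ is the upper half of the $\sigma$th column of $Y_j$. By
(\ref{adj}), $y_j$ satisfies the first $2r-1$ boundary conditions, and the
left-hand side of the last one takes the value $F_j(0)$. The numerator and
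denominator of (\ref{result1}) may therefore also be found by substituting
$y_1$ and $y_2$ into the last boundary condition.

Now suppose that $m_1=1$ and $m_2=0$, so that $\kappa_1=-F_1'(0)$. The matrix
$A_1(0)$ has rank $2r-1$, and we number the boundary conditions so that its
first $2r-1$ rows are independent. This is precisely the condition for
(\ref{y}) to give $y_1\ne0$, and so it is also implicit in Ref.~\cite{kir04}.
Since $F_1(0)=0$, the function $y_1$ is then the zero mode. Put $y=y_1$,
$\mu=0$ and $\alpha=\alpha_1(\lambda)$ in (\ref{green}):
\[
\lambda\,\langle y_1|u_{\lambda,\alpha_1(\lambda)}\rangle
=(\ell_{y_1}e)\,F_1(\lambda).
\]
Dividing by $\lambda$ and letting $\lambda\to0$ gives
$\langle y_1|y_1\rangle=(\ell_{y_1}e)F_1'(0)$. In particular
$\ell_{y_1}e\neq0$. Substitution into (\ref{general}) yields the second main
result: \emph{if $L_1$ has a single zero mode $y_1$, normalised as in
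(\ref{y}), and $L_2$ has none, then}
\begin{equation}
\frac{\det' L_1}{\det L_2}
=-\frac{\cB\,\langle y_1|y_1\rangle}{\det[M+NY_2(1)]},
\qquad \cB=\frac{1}{\ell_{y_1}e}.
\label{result2}
\end{equation}

To find $\cB$, write $v_1=Py_1'$ and compare the coefficients of $\bu(0)$ and
$\bu(1)$ in (\ref{ell}):
\begin{equation}
\ell_{y_1}M=\left(-v_1(0)^\dagger,\ y_1(0)^\dagger\right),\qquad
\ell_{y_1}N=\left(v_1(1)^\dagger,\ -y_1(1)^\dagger\right).
\label{ellMN}
\end{equation}
For one component, with $N=(n_{pq})$, the second equation gives the two
expressions found in Ref.~\cite{kir04}.
\begin{itemize}
\item[(i)] Take separated conditions, with the first imposed at $x=0$ and the
second at $x=1$. The first row of $N$ vanishes, so
$\cB^{-1}(n_{21},n_{22})=(v_1(1)^*,-y_1(1)^*)$. Hence
\[
\cB=\frac{n_{21}}{v_1(1)^*}\quad\text{if }n_{21}\ne0,\qquad
\cB=-\frac{n_{22}}{y_1(1)^*}\quad\text{if }n_{22}\ne0 .
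\]
\item[(ii)] Take non-separated conditions, $\det N\ne0$. Multiplying on the
right by $N^{-1}e$ gives
\[
\cB=\frac{n_{12}n_{21}-n_{11}n_{22}}{n_{11}y_1(1)^*+n_{12}v_1(1)^*}.
\]
\end{itemize}

\section{Systems of operators}
\label{systems}

Equations (\ref{result1}) and (\ref{result2}) have been proved for every $r$,
and for systems we need only write out $\cB$. The two equations (\ref{ellMN})
say that $\ell_{y_1}(M\ N)=w$, where $(M\ N)$ is a $2r\times4r$ matrix and
\[
w=\left(-v_1(0)^\dagger,\ y_1(0)^\dagger,\ v_1(1)^\dagger,\ -y_1(1)^\dagger\right).
\]
The matrix $(M\ N)$ has rank $2r$ (Appendix~\ref{appA}). Choose any $2r$
independent columns, in positions $p_1,\ldots,p_{2r}$, and let $\cZ$ be the
square matrix which they form. Then
$\ell_{y_1}\cZ=(w_{p_1},\ldots,w_{p_{2r}})$, and so
\begin{equation}
\cB^{-1}=\sum_{\beta=1}^{2r}w_{p_\beta}\,(\cZ^{-1})_{\beta,2r}.
\label{B}
\end{equation}
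Grouping the terms according to the four blocks of $w$ gives the four sums in
Section~4 of Ref.~\cite{kir04}. As an illustration, the twisted boundary
conditions considered there have $r=2$ and $N=I_4$. With $\cZ=N$ we find that
$-\cB^{-1}$ is the complex conjugate of the second component of $y_1$ at the
right endpoint, in agreement with that paper.

Two extensions need no further work. First, $P(x)$ may be any continuous
positive definite Hermitian matrix, since we have nowhere used the fact that
it is scalar. Second, both operators may have several zero modes, a situation
studied for Dirichlet and twisted conditions in Ref.~\cite{fal17}. If $Q_j$ is
the orthogonal projection onto the kernel of $A_j(0)$, then (\ref{T}) and
(\ref{general}) give, for all self-adjoint boundary conditions,
\[
\frac{\det' L_1}{\det' L_2}
=\frac{\det[A_1(0)-A_1'(0)Q_1]}{\det[A_2(0)-A_2'(0)Q_2]} .
\]

\section{Conclusion}
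\label{conclusion}

We have obtained the two formulae of Kirsten and McKane, (\ref{result1}) and
(\ref{result2}), with their normalisation (\ref{y}) and their constant
(\ref{B}). The asymptotic analysis has been replaced by step (iii), whose only
inputs are an upper bound for $F$, a constant lower bound for $F_2$ and a disc
free of zeros. None of these depends on which terms survive in the determinant
at large $\lambda$. This is why the boundary conditions never have to be
classified, and why continuity of the coefficients is enough. The single
identity (\ref{green}) accounts both for degenerate eigenvalues and for the
zero mode.

It would be interesting to know how far the method extends to operators which
are not self-adjoint, where the pairing (\ref{minmax}) of the eigenvalues is no
longer available.

\appendix

\section{Consequences of self-adjointness}
\label{appA}

The following facts are standard. We include their proofs to show that
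continuous coefficients suffice.

\begin{itemize}
\item[1.] \emph{The boundary form.} Integration by parts gives
\[
\langle y|L_ju\rangle-\langle L_jy|u\rangle
=\left[(Py')^\dagger u-y^\dagger v\right]_0^1 ,
\]
so the right-hand side vanishes when $y$ and $u$ are in the domain. Moreover,
all boundary data satisfying (\ref{bc}) come from some $u$ in the domain. To
see this, let $v$ be the linear function with the required end values, plus
$x(1-x)c$, and choose $c\in\mathbb{C}^r$ so that $\int_0^1P^{-1}v\,dx$ is the
required value of $u(1)-u(0)$.

\item[2.] \emph{The rank.} Since $i$ is not an eigenvalue, $M+NE_j(1;i)$ is
invertible. Hence $(M\ N)$ has rank $2r$.

\item[3.] \emph{The spectrum.} The bounded operator $(L_j-i)^{-1}$ takes its
values in $C^1[0,1]$. It is bounded as a map into that space by the closed
graph theorem, and hence compact on the Hilbert space by the Arzel\`a-Ascoli
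theorem. So the spectrum is discrete. Let $b=\max_x\|R_j(x)\|$. If there were
more than $2r$ eigenvalues below $-b$, some non-zero combination $u$ of their
eigenfunctions would have $u(0)=u(1)=0$ and
$\langle u|L_ju\rangle<-b\|u\|^2$. This is impossible, because for such $u$
\[
\langle u|L_ju\rangle=\langle u'|Pu'\rangle+\langle u|R_ju\rangle\ge-b\|u\|^2 .
\]
The spectrum is therefore bounded below.
\end{itemize}

\section{Textbook theorems used}
\label{appB}

\begin{itemize}
\item[1.] \emph{Min-max principle} (Ref.~\cite{dav95}, Section 4.5). Let $L$ be
self-adjoint and bounded below, with discrete spectrum. Its $k$th eigenvalue is
the minimum, over $k$-dimensional subspaces $S$ of its domain, of
$\max\{\langle u|Lu\rangle:u\in S,\ \|u\|=1\}$.

\item[2.] \emph{Hadamard's theorem} (Ref.~\cite{ste03}, Chapter 5). Let
$f\not\equiv0$ be entire, with $|f(z)|\le\exp[C(1+|z|^{1/2})]$, and let $z_k$
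be its non-zero zeros, listed with multiplicity. Then
$\sum_k|z_k|^{-\sigma}<\infty$ for $\sigma>1/2$, and
$f(z)=c\,z^m\prod_k(1-z/z_k)$ for some $c\ne0$ and integer $m\ge0$.

\item[3.] \emph{Schwarz lemma} (Ref.~\cite{ste03}, Chapter 8). If $h$ is
holomorphic in $|t|<\rho$, with $|h|\le H$ and $h(0)=0$, then
$|h(t)|\le H|t|/\rho$.
\end{itemize}

\end{document}
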